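\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\oo}{{\mathsf o}}
\newcommand{\br}{{\mathord|}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{NP-hardness of the 16th Hilbert problem for dividing plane curves
and for curves on quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 16th Hilbert problem asks which arrangements of circles are realized by
nonsingular real algebraic curves of a given degree. In small degrees the
answer is given by short lists of congruences and inequalities. We prove that
in general the problem is NP-hard in three settings: for dividing curves on
the projective plane, for complex schemes on an ellipsoid, and for real schemes
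on a hyperboloid. Hence, unless ${\rm NP}={\rm coNP}$, no efficiently
verifiable system of restrictions is complete in any of them. For the plane and
the ellipsoid we follow Fiedler's approach \cite{F}, which compares the complex
orientation with a pencil. On a hyperboloid we use the cubic resolvent instead.
It gives, for every $n\geq 3$, the isotopy classification of the M-curves of
bidegree $(4,n)$ whose components are ovals or vertical circles.
\end{abstract}

\section{Statements of results}

Let $A$ be a nonsingular real algebraic curve on the projective plane, an
ellipsoid or a hyperboloid, and let $\R A$ and $\C A$ be its sets of real and
complex points. The isotopy class of $\R A$ is the {\em real scheme} of $A$.
The curve is an {\em M-curve} if the number of components of $\R A$ exceeds its
genus by one. It is of {\em type I}, or dividing, if $\C A\setminus\R A$ is
disconnected. In that case $\R A$ is oriented as the boundary of a half of
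$\C A$, and its oriented isotopy class, up to total reversal, is the
{\em complex scheme} of $A$ (see \cite{R}).

One aim of the subject is a complete system of restrictions on these schemes.
Real schemes are classified for plane curves up to degree 7 and for small
bidegrees on quadrics (see \cite{V}, \cite{DK}). On an ellipsoid, Mikhalkin's
congruences \cite{Mi} and the Harnack inequality suffice in bidegree $(3,3)$,
and bidegree $(5,5)$ was completed by Manzaroli \cite{Man}. We consider all
degrees at once.

A scheme is given by listing its components, their mutual position and, for a
complex scheme, their orientations. Degrees are written in unary.

\begin{theorem}\label{plane}
The following problems are NP-hard.
\begin{description}
\item[a)] Given a real scheme in $\R P^2$ and a degree, decide whether the
scheme is realized by a curve of type I of this degree.
\item[b)] Given a complex scheme in $\R P^2$ and a degree, decide whether the
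scheme is realized by a curve of this degree.
\end{description}
Both remain NP-hard for schemes of degree $2k$ with a nest of depth $k-4$.
\end{theorem}

\begin{theorem}\label{ell}
Given a complex scheme on an ellipsoid and a number $d$, it is NP-hard to
decide whether the scheme is realized by a curve of bidegree $(d,d)$.
\end{theorem}

Some more definitions are required for the hyperboloid $\R P^1\times\R P^1$.
For a curve of bidegree $(4,n)$ we use the projection whose fibres meet $\C A$
in four points. A circle is {\em vertical} if it is isotopic to a fibre. A
scheme is {\em vertical} if it consists of ovals and vertical circles.

For a word $X$ in the letters $\oo$ and $\br$, let $X^*$ be obtained by
reversing $X$ and interchanging the two letters. An {\em M-word of order $n$}
is a cyclic word $\oo X\oo X^*$ with $X$ of length $n-2\geq 1$. The bars cut it
into {\em blocks} $\oo^\kappa$, $\kappa\geq 0$. Mark a nonempty set of blocks,
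write the word along the base of the projection, and cut the torus into annuli
along one fibre at each marked block. The {\em scheme of the marked word} is
formed as follows.
\begin{description}
\item[i)] Each annulus contains one {\em long} circle. It is an oval if the
annulus carries an even number of bars, and it is vertical otherwise.
\item[ii)] A marked block $\oo^\kappa$ gives $2\kappa$ empty ovals near its
fibre.
\item[iii)] An unmarked block $\oo^\kappa$ gives $2\kappa+1$ empty ovals in its
annulus. The long circle separates them from the left boundary of the annulus
if and only if an odd number of bars lie between that boundary and the block.
\end{description}

\begin{theorem}\label{class}
Let $n\geq 3$. A vertical scheme is realized by an M-curve of bidegree $(4,n)$
on a hyperboloid if and only if it is the scheme of a marked M-word of
order $n$.
\end{theorem}

\begin{theorem}\label{hyp}
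Given $n$ and a vertical scheme with $3n-2$ components, it is NP-complete to
decide whether the scheme is realized by a curve of bidegree $(4,n)$. In
particular, realizability of real schemes on a hyperboloid is NP-hard.
\end{theorem}

{\bf\noindent Remark:} The type of the curve is prescribed in Theorems
\ref{plane} and \ref{ell}. We do not prove hardness for plane real schemes of
unspecified type. Theorem \ref{hyp} has no such condition.

\medskip
{\bf\noindent Remark:} Trigonal M-curves were described by Degtyarev, Itenberg
and Kharlamov \cite{DIK} and by Degtyarev and Salepci \cite{DS}. Lemmas
\ref{word} and \ref{trig} below recover their description in the form we need.
Braids and cubic resolvents were applied to real curves by Orevkov and his
coauthors (see \cite{O} and the account in \cite{O1}). Our way back from the
resolvent is a real version of the construction of Recillas \cite{Re}.

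\section{Lemmas for Theorems \ref{plane} and \ref{ell}}

We start from the {\em pairing problem}. Its data are positive integers
$x_1,\dots,x_{2m}$ and $y_1,\dots,y_m$, written in unary, with
$\sum x_i=\sum y_j=s$. The question is whether the $x_i$ can be split into
pairs with sums $y_1,\dots,y_m$.

This problem is NP-complete. Indeed, numerical matching with target sums is
strongly NP-complete \cite[problem SP17]{GJ}. It is the same problem, except
that each pair must take one number from each of two given lists. Adding $C$ to
the first list, $2C$ to the second and $3C$ to the targets, with $C$ greater
than the sum of all the data, makes this requirement automatic.

As usual, $1\langle\Sigma\rangle$ is an oval surrounding a scheme $\Sigma$, the
sign $\sqcup$ places schemes side by side, and a number $u$ stands for $u$ empty
ovals. On a sphere this notation refers to a fixed exterior point. Let $N_h$ be
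the nest of depth $h$. Put
\begin{gather*}
E(u)=1\langle u\sqcup N_2\rangle,\qquad k=s+6m+4,\\
\Sigma'=E(x_1)\sqcup\dots\sqcup E(x_{2m}),\\
\Sigma''=1\langle\,\underbrace{E(0)\sqcup\dots\sqcup E(0)}_{m+1}\sqcup
E(y_1)\sqcup\dots\sqcup E(y_m)\rangle .
\end{gather*}
An orientation of such a scheme is {\em coherent} if any two nested ovals turn
in the same direction.

The first lemma is a form of Fiedler's rule \cite{F}. Suppose that over a real
segment $[a,b]$ a real surface is a product with $\C P^1$, with coordinates
$(t,y)$. Let $A$ be a curve of type I such that $\R A$ avoids $y=\infty$ over
$[a,b]$ and has only simple tangencies with the fibres. Give each component of
$\R A$ in the strip $[a,b]\times\R$ a {\em weight}. An oval has weight $\pm1$,
according to its complex orientation. An arc with both ends on one side of the
strip has weight $\pm\frac12$, with the sign of the oval formed by the arc and
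its chord. An arc joining the two sides has weight $0$.

\begin{lemma}\label{sector}
If the fibres over $a$ and $b$ meet $\C A$ transversally and only at real
points, then the weights sum to zero.
\end{lemma}

\begin{proof}
Let $A_+$ be the open half of $\C A$ which induces the orientation. For real
$t$, let $\nu(t)$ be the sum of ${\rm sign}\,{\rm Im}\,y$ over the points of
$A_+$ in the fibre, counted with multiplicity. Then $\nu(a)=\nu(b)=0$, and $\nu$
jumps only at real tangencies.

Near a tangency the curve is $t-t_0=c(y-y_0)^2+\cdots$. Put $\epsilon=1$ if $y$
increases along the orientation and $\epsilon=-1$ otherwise. Locally $A_+$ is
given by $\epsilon\,{\rm Im}\,y>0$, so $\nu$ jumps by
$-\epsilon\,{\rm sign}\,c$. This is the sign of the curvature of $\R A$. The sum
of these signs over a component is twice its weight.
\end{proof}

\begin{lemma}\label{restr}
Let $A$ be a curve of type I which is either a plane curve of degree $2k$ with
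scheme $N_{k-4}\sqcup\Sigma'\sqcup\Sigma''$, or a curve of bidegree $(k+4,k+4)$
on an ellipsoid with scheme $N_{k-4}\sqcup N_4\sqcup\Sigma'\sqcup\Sigma''$. If
its complex orientation is coherent on $\Sigma'$ and $\Sigma''$, then the
pairing problem has a solution.
\end{lemma}

\begin{proof}
Take a generic point $P$ inside the innermost oval of $N_{k-4}$. On the plane,
consider the pencil of lines through $P$. On the ellipsoid, take also a generic
point $P'$ inside the innermost oval of $N_4$ and consider the pencil of plane
sections through $P$ and $P'$. Blow up the base points and use the exceptional
curve over $P$ as $y=\infty$.

Let $O$ be the outer oval of $\Sigma''$ and $D$ its disk. Let $E_0,\dots,E_{2m}$
be the schemes $E(\cdot)$ inside $O$. Let $L_i$ be a member of the pencil through
a point inside the deepest oval of $E_i$. It meets at least twice each of the
four ovals around this point and each oval around a base point. This gives $2k$
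intersections on the plane and $2(k+4)$ on the ellipsoid. By the B\'ezout
theorem they are transversal, and $L_i$ has no other common point with $\C A$.
In particular, the $L_i$ are distinct and each $L_i\cap D$ is connected.

Lift the projection of $D$ to the universal covering $\R$ of the base of the
pencil. Its image is an interval, which contains exactly one lift $t_i$ of the
parameter of each $L_i$. Renumber so that $t_0<\dots<t_{2m}$. By the uniqueness
of these lifts, the $2m$ strips over $[t_{i-1},t_i]$ have disjoint interiors on
the surface, and $D$ meets them only over $[t_0,t_{2m}]$. So the strips can be
oriented in such a way that all the ovals of $\Sigma''$ turn in the negative
direction.

Let us find the weights in the $i$-th strip.
\begin{itemize}
\item An oval around a base point projects with degree $\pm2$ and meets each
side twice. Hence its arcs join the two sides. So do the two arcs of $O$, since
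$D$ connects the two sides within the strip.
\item Each of $E_{i-1}$ and $E_i$ gives three arcs of weight $-\frac12$.
\item The remaining ovals of $\Sigma''$ in the strip are empty ovals of
$E_{i-1}$ and $E_i$. Let $u_i$ be their number.
\item A scheme $E(x_j)$ misses all the $L_i$. If it meets the strip, then it
lies in it and has total weight $\pm(3+x_j)$.
\end{itemize}
Lemma \ref{sector} gives
\begin{equation}\label{bal}
\sum\pm(3+x_j)=3+u_i ,
\end{equation}
where the sum is over the $E(x_j)$ in the strip. Thus each of the $2m$ strips
contains at least one $E(x_j)$, and therefore exactly one. Now (\ref{bal})
reads $u_i=x_j>0$, so no two consecutive $E_i$ are both $E(0)$.

It follows that the $m+1$ copies of $E(0)$ are $E_0,E_2,\dots,E_{2m}$. If $i$ is
odd and $E_i=E(y)$, then $E_i$ lies between $L_{i-1}$ and $L_{i+1}$, and
$y=u_i+u_{i+1}$. This is the required pairing.
\end{proof}

We turn to constructions. Let $W$ be a step function on the equator of the unit
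sphere, with jumps $\pm1$, minimum $0$ and maximum $4$. Let $F(W)$ be the scheme
with one oval for each maximal arc of each set $\{W\geq j\}$, $j=1,\dots,4$, the
ovals being nested as the arcs are.

\begin{lemma}\label{constr}
Let $\ell_1,\dots,\ell_p$ be affine functions on $\R^3$, positive at the north
pole and negative at the south pole. Suppose that their zero circles on the
sphere cross pairwise, have no triple points, and cross the equator at distinct
points. Suppose that on the equator the number of positive $\ell_i$ equals
$W+c$, where $c$ is a constant.
\begin{description}
\item[a)] The scheme $N_{p-c-4}\sqcup F(W)\sqcup N_c\sqcup F(4-W)$ is realized
on the sphere by a curve of type I and bidegree $(p+4,p+4)$. The ovals of the
first two terms turn in one direction, and the others in the opposite one.
\item[b)] If the $\ell_i$ are linear, then $N_c\sqcup F(W)$ is realized by a
plane curve of type I and degree $p+4$.
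\end{description}
\end{lemma}

\begin{proof}
Add four generic linear functions $\ell_{p+1},\dots,\ell_{p+4}$, positive at the
south pole. Choose their zero circles in a very thin band around the equator,
crossing one another away from the jumps of $W$. Let $g$ be the square of the
Euclidean norm. For small $\varepsilon>0$ consider the curve
$$\prod_i\ell_i=\varepsilon g\sum_{i<j}\ \prod_{r\neq i,j}\ell_r .$$
In case b) this equation is homogeneous and also defines a plane curve.

All the singular points of $\prod\ell_i=0$ are real nodes, and each is smoothed
like $\ell_i\ell_j=\varepsilon$. This smoothing agrees with the orientations of
the circles as boundaries of the disks $\{\ell_i\geq0\}$. It therefore joins
only those halves of the complex components which induce these orientations.
So the curve is of type I and inherits them as its complex orientation (see
\cite{F}, \cite{Mar}, \cite[3.7]{R}). On the sphere it is isotopic to the union
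of the boundaries of the sets $\{h\geq j\}$, pushed apart at the nodes, where
$$h=\#\{i\leq p+4:\ \ell_i>0\}-c-4 .$$

After an isotopy we may assume that the first $p$ circles cross the band along
meridians. Going north along a meridian, $h$ increases from $-c$ to $W$, then
decreases inside the band to $W-4$, and then increases to $p-c-4$. Since
$-c\leq0$ and $W-4\leq 0$, for $j\geq1$ the set $\{h\geq j\}$ consists of one
disk for each maximal arc of $\{W\geq j\}$ and, if $j\leq p-c-4$, a disk around
the north pole. Likewise $\{h\leq -j\}$ consists of one disk for each maximal
arc of $\{4-W\geq j\}$ and, if $j\leq c$, a disk around the south pole. This
proves a).

In case b), comparing antipodal points of the equator gives $p=2c+4$. The
antipodal map then changes the sign of $h$ and interchanges the two families of
disks.
\end{proof}

\section{Proof of Theorem \ref{plane}}

We show that $N_{k-4}\sqcup\Sigma'\sqcup\Sigma''$ is realized by a curve of
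type I and degree $2k$ if and only if the pairing problem has a solution, and
that the complex orientation of such a curve is always coherent. This proves
both a) and b), since the scheme has polynomial size and its coherent
orientation is unique up to isotopy in $\R P^2$.

Let $l$ be the number of ovals and $\Pi$ the number of nested pairs. An oval
surrounded by $\delta$ others contributes $2\delta+1$ to $l+2\Pi$. Hence
$$l+2\Pi=(k-4)^2+(18m+3s)+\bigl(1+15(2m+1)+5s\bigr)=k^2 .$$
For a curve of type I, let $\Pi^-$ count the nested pairs turning in the same
direction, and put $\Pi^+=\Pi-\Pi^-$. Rokhlin's formula \cite{R} states that
$2(\Pi^+-\Pi^-)=l-k^2$. So $\Pi^+=0$, the orientation is coherent, and Lemma
\ref{restr} gives a pairing.

Conversely, suppose that $x_{2j-1}+x_{2j}=y_j$ for all $j$. Let $w_j$ be the
sequence
$$1,2,3,2,1,(2,1)^{x_{2j-1}},0,\ 1,(2,1)^{x_{2j}},2,3,2,1,0,$$
where an exponent means repetition. Let $W$ run through the values
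\begin{equation}\label{walk}
4,3,2,1,0,w_1,\dots,w_m
\end{equation}
on one half of the equator, and extend it by $W(-v)=4-W(v)$. The sequence
(\ref{walk}) has $p=4+12m+2s=2k-4$ jumps. Through each pair of antipodal jumps
draw a generic great circle, tilted to the side prescribed by the sign of the
jump. Then Lemma \ref{constr} b) applies, with $c=k-4$.

It remains to find $F(W)$. The sequence $w_j$ contributes
$E(x_{2j-1})\sqcup E(x_{2j})$. The other half of the equator, together with the
initial descent in (\ref{walk}), contributes one arc of level 1. Its arcs of
level 2 are the $2m+1$ pieces into which it is cut by the antipodes of the $2m$
values 3 in $w_1,\dots,w_m$. The piece between the two values 3 of one $w_j$
gives $E(x_{2j-1}+x_{2j})$, and each of the other $m+1$ pieces gives $E(0)$.
Thus $F(W)=\Sigma'\sqcup\Sigma''$. \qed

\section{Proof of Theorem \ref{ell}}

Orient $N_{k-4}\sqcup N_4\sqcup\Sigma'\sqcup\Sigma''$ so that the ovals of
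$\Sigma''$ turn in one direction and all the others in the opposite one. If this
complex scheme is realized in bidegree $(k+4,k+4)$, then Lemma \ref{restr} gives
a pairing.

Conversely, given a pairing, let $W$ run along the whole equator through
(\ref{walk}) followed by $1,2,3$. As above, $F(W)=N_4\sqcup\Sigma'$ and
$F(4-W)=\Sigma''$. The sets $\{W\geq j\}$ have $4+6m+s=k$ maximal arcs in all.
To an arc with midpoint $v_0$ and length $2\delta$ assign the function
$$\ell(v)=v_3+\lambda(v\cdot v_0-\cos\delta),$$
where $v_3$ is the height and $\lambda>0$ is small. On the equator it is
positive exactly on the arc.

The zero circles of two such functions cross if the arcs are disjoint. For
nested arcs they cross if $\lambda$ is much greater for the inner arc, which can
be arranged level by level. For a generic such choice, Lemma \ref{constr} a)
with $p=k$ and $c=0$ gives the required curve. \qed

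\section{Lemmas for Theorem \ref{class}}

Let $A$ be a real curve of degree 4 on the fibres of a real Hirzebruch surface
whose real part is a torus. Locally over the base it is given by a binary
quartic $f$. The two invariants of $f$ are real forms $p(t)$, $q(t)$ on the
base, of degrees $2n$ and $3n$ for some $n$. On a hyperboloid, $(4,n)$ is the
bidegree. We normalize the invariants so that
\begin{equation}\label{sign}
p=c^2,\quad q=c^3\qquad\mbox{for}\quad f=ax^4+bx^3+cx^2 .
\end{equation}
Then $\Delta=p^3-q^2$ is a positive multiple of the discriminant. The
{\em resolvent} of $A$ is the curve $T$ in the total space of $\cO(n)$ given by
$$\varphi(y)=y^3-3py+2q=0 .$$

We assume that the zeros of $\Delta$ are simple and that some of them are real.
A maximal interval with $\Delta>0$ is an {\em oval interval} if $q$ has the same
sign at its two ends, and a {\em zigzag} otherwise. The oval intervals are the
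projections of the ovals of $T$. Put a bar between two consecutive oval
intervals if their signs of $q$ differ; signs are compared in a trivialization
of $\cO(n)$ along the way. The bars split the oval intervals into {\em runs}.

The curve $A$ has two real points in a fibre with $\Delta<0$, and none or four
in a fibre with $\Delta>0$. Over an interval with four real points, a pair of
points is born at the left end and a pair dies at the right end. An oval
interval is {\em unmarked} if there are four real points over it and these two
pairs coincide. Otherwise it is {\em marked}. A run is marked if it contains a
marked interval.

\begin{lemma}\label{dict}
The scheme of $A$ is vertical if and only if there is a marked interval. In this
case the number of components of $\R A$ equals the number of oval intervals. If
moreover there are bars and the runs have odd lengths $2\kappa+1$, then the
scheme is given by rules i)--iii), with a block $\oo^\kappa$ for each run.
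\end{lemma}

\begin{proof}
By (\ref{sign}), a pair of points is born or dies inside an arc of the fibre on
which $f$ has the sign of $q$. Four real points cut the fibre into four arcs of
alternating signs. So over a zigzag there are four real points, and the arc
which is born is adjacent to the arc which dies. This is an S-shaped bend of one
branch, and we remove it by an isotopy.

Over an oval interval with four real points, the two arcs coincide or are
opposite. In the first case we see a small empty oval, lying in a region where
$f$ has the sign of $q$. In the second case an isotopy makes the old arc die
before the new one is born.

After these isotopies there is an empty fibre at each marked interval, and along
it the sign of $f$ is that of $q$. Between two consecutive marked intervals the
curve consists of small ovals and two branches which close up to one circle.
This circle is an oval if the signs on the two boundary fibres agree, and it is
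vertical otherwise. If no interval is marked, the two branches go around the
base and the scheme is not vertical.

This proves the first two assertions. For the last one, note that the circle
between two consecutive marked intervals of one run is an empty oval, lying in
the same region as the small ovals of that run. So a marked run of length $r$
gives $r-1$ empty ovals, however many of its intervals are marked.
\end{proof}

\begin{lemma}\label{word}
If $T$ has $3n-2$ ovals and $n\geq3$, then there are bars, the runs have odd
lengths $2\kappa_j+1$, and $\oo^{\kappa_1}\br\,\oo^{\kappa_2}\br\cdots$ is an
M-word of order $n$.
\end{lemma}

\begin{proof}
Let $z$ be the number of zigzags and $w$ the number of zeros of $\Delta$ in the
upper half-plane. Since $\deg\Delta=6n$, we have $z+w=2$.

Choose $t=\infty$ where $\Delta<0$. Let $t$ run along the real axis, passing
just above the zeros of $\Delta$, and return along a large upper semicircle. The
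roots of $\varphi$ describe a braid which is a product of $w$ conjugates of the
generator $\sigma_1$.

The configurations with $\Delta<0$ form a contractible set, so we identify them
all with $\{-i,0,i\}$. The braid is then composed of the following pieces.
\begin{itemize}
\item An oval interval gives the inverse half-twist along an arc from $-i$ to
$i$. The arc passes to the right or to the left of $0$, according to the sign
of $q$.
\item A zigzag gives a conjugate of $\sigma_1^{-1}$. To see this, take the model
$y^3-3\delta y\pm2t$ and let a small $\delta$ change from positive to negative.
The braid along the real axis becomes trivial, and one zero of $\Delta$ lies
between the axis and our path.
\item The semicircle gives the rotation through $n\pi$.
\end{itemize}
So the product $M$ of the contributions of the oval intervals and the semicircle
is a product of two conjugates of $\sigma_1$. Put
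$$L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
R=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \alpha=LRL^{-1},$$
and map the braid group to $PSL_2(\Z)$ by $\sigma_1\mapsto L^{-1}$,
$\sigma_2\mapsto R$. The rotation through $\pi$ goes to $S$, and the two
half-twists above go to $\alpha$ and $S\alpha S^{-1}$. If there are no bars,
then $M$ is conjugate to $L^{3n-2}$. Otherwise let $r_j$ be the lengths of the
runs. Since $\alpha^{-r}S=RL^{r-1}R$, the element $M$ is conjugate to
$\prod_j L^{r_j-1}R^2$.

By \cite[Theorem 1.1]{DS}, a product of two conjugates of $R$ in $PSL_2(\Z)$ is
conjugate to $RL^{-1}$, to $R^2$, or to $L^2YL^2Y^t$. Here $Y$ is a possibly
empty word in $L$ and $R$, and $Y^t$ is obtained by reversing it and
interchanging the letters. The element $RL^{-1}$ has trace 1, so it is not
conjugate to a word in $L$ and $R$. Two such words are conjugate only if they
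agree as cyclic words \cite[2.2]{DS}. Since $3n-2\geq7$, it follows that there
are bars and that
$$\prod_j L^{r_j-1}R^2=L^2YL^2Y^t$$
as cyclic words.

On the left, every maximal string of letters $R$ has even length. So the same is
true of $Y$ and of $Y^t$, and $Y$ is a word in $L^2$ and $R^2$. Replacing $L^2$
by $\oo$ and $R^2$ by $\br$, we get a word $\oo X\oo X^*$. If $X$ has length
$\lambda$, then $3n-2=\sum r_j=2(\lambda+2)+\lambda$, so $\lambda=n-2$.
\end{proof}

\begin{lemma}\label{trig}
Every M-word of order $n$ arises in this way from a curve $T$ for which the
zeros of $\Delta$ are real and simple and there are exactly two zigzags, around
$t=0$ and $t=\infty$. Moreover, every run contains a {\em special} oval
interval, that is, one with the following property: among the intervals with
$\Delta<0$ lying between it and $t=0$ on the affine line, an even number have
the same sign of $q$ at both ends.
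\end{lemma}

\begin{proof}
We glue $n$ copies of one cubic. Put
$$p_*=1+22\tau+\tau^2,\qquad q_*=54\tau(1+\tau),\qquad v=\tau+\tau^{-1}+2 .$$
Then $p_*^3-q_*^2=\tau^3(v-16)(v^2+76v-500)$. Two of the roots $v$ exceed 4 and
the third is negative. So there are four positive zeros $\tau$, at which
$q_*>0$, and two negative zeros, at which $q_*$ has opposite signs.

Choose signs $s_1,\dots,s_n$ and a large number $\lambda$. Put
$\tau_i=s_it/\lambda^i$ and $m_i=\prod_{j<i}(t/\lambda^j)$, and define
$$p=\sum_{i=1}^{n+1}m_i^2+22\sum_{i=1}^{n}m_i^2\tau_i,\qquad
q=\sum_{i=1}^n s_1\cdots s_i\,m_i^3\,q_*(\tau_i).$$
For fixed $\tau_i\neq0$ and $\lambda\to\infty$ we have $p/m_i^2\to p_*(\tau_i)$
and $q/m_i^3\to s_1\cdots s_i\,q_*(\tau_i)$. So $\Delta$ has six simple real
zeros at each scale $|t|\sim\lambda^i$, and these are all its zeros.

Between the scales $i$ and $i+1$ there is an interval with $\Delta>0$ on each
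half-axis. At both its ends $q$ has the sign of $s_1\cdots s_i\,t^{3i-1}$, so it
is an oval interval. Call it a junction. At the scale $i$ itself, the half-axis
$\tau_i>0$ has one oval interval and no change of sign of $q$. The other
half-axis has no oval interval and one change of sign.

The intervals around $0$ and $\infty$ are zigzags, and their changes of sign
cancel those at the scales $1$ and $n$. Hence the word is $\oo X\oo X^*$, where
$X$ is obtained from $s_2\dots s_{n-1}$ by writing $\oo$ for $+$ and $\br$ for
$-$.

Every run contains a junction. On a given half-axis, each scale has either two
intervals with $\Delta<0$ and equal signs of $q$ at the ends, or none. So the
junctions are special.
\end{proof}

\section{Proof of Theorem \ref{class}}

An M-curve of bidegree $(4,n)$ has $3n-2$ components. After a small perturbation
the zeros of $\Delta$ are simple. If the scheme is vertical, some of them are
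real, and Lemmas \ref{dict} and \ref{word} show that it is the scheme of a
marked M-word.

Conversely, take a marked M-word and the corresponding curve $T$ of Lemma
\ref{trig}. It is nonsingular of genus $3n-2$. Its real part consists of ovals
$a_1,\dots,a_{3n-2}$ and one more component $J$. We construct a curve with
resolvent $T$ and then move it to a hyperboloid.

\medskip
{\em Curves with resolvent $T$.} Over an interval with $\Delta<0$ the imaginary
roots of $\varphi$ sweep out a circle in $\C T$, invariant under conjugation.
These circles are disjoint. Let $b_i\in H_1(\C T;\Z_2)$ be the sum of those lying
between $t=0$ and $a_i$. They form a chain from $J$ to $a_i$, so the classes
$a_i,b_i$ are a symplectic basis.

A class $\xi\in H_1(\C T;\Z_2)$ defines a line bundle $\eta$ with $\eta^2=\cO$
and monodromy $\gamma\mapsto(-1)^{\xi\cdot\gamma}$. Since $\xi$ is invariant,
conjugation lifts to the double covering $\{z\in\eta: z^2=1\}$. Choose the lift
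which is the identity over $J$. It is the identity over $a_i$ if and only if
$\xi\cdot b_i=0$.

Let $\pi:T\to\C P^1$ be the projection. The real rank 3 bundle $V=\pi_*\eta$
carries the quadratic forms
$$Q_0(z)={\rm Tr}\,\frac{z^2}{\varphi'(y)},\qquad
Q_1(z)={\rm Tr}\,\frac{yz^2}{\varphi'(y)}.$$
The form $Q_0$ is the residue pairing. It takes values in $\cO(-2n)$ and is
nondegenerate in every fibre. It is indefinite where $\Delta<0$, and hence in
every real fibre. So the conic bundle $Q_0=0$ is a Hirzebruch surface
${\bf F}_e$ with its standard real structure. Let $A\subset{\bf F}_e$ be the
curve $Q_1=0$. Since $\det(yQ_0-Q_1)/\det Q_0=\varphi(y)$, the resolvent of $A$
is $T$. In particular $A$ is nonsingular.

In a fibre with distinct roots $y_1,y_2,y_3$, the curve $A$ consists of the four
points with $z_1^2=z_2^2=z_3^2$. Let $y_2$ and $y_3$ lie on $a_i$. If
$\xi\cdot b_i=1$, none of the four points is real. If $\xi\cdot b_i=0$, all of
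them are. At an end of the interval, the two points which collide are those for
which $z_2$ and $z_3$ have opposite limits. They are the same at both ends if
and only if $\xi\cdot a_i=0$. Thus the interval of $a_i$ is marked if and only
if $\xi$ has a nonzero component in the span of $a_i$ and $b_i$.

Choose one special oval in each run which is to be marked, and let $\xi$ be the
sum of the corresponding classes $b_i$. If $n$ is odd, replace one of these
$b_i$ by $a_i$. Then $A$ has the prescribed marked runs.

\medskip
{\em The parity of $e$.} The bundle $V\otimes\cO(n)$ is orthogonal and its conic
bundle is ${\bf F}_e$, so it is isomorphic to $\cO(e)\oplus\cO\oplus\cO(-e)$.
Hence $e=h^0(\theta\otimes\eta)$, where $\theta=\pi^*\cO(n-1)$. Also
$h^0(\theta)=n$, because $\pi_*\cO=\cO\oplus\cO(-n)\oplus\cO(-2n)$.

The divisor of the form $\omega=dt/\varphi'(y)$ is $2n-2$ times the fibre
$t=\infty$, so $\theta$ is a theta characteristic. By \cite{Mu}, \cite{A} and
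\cite{J}, the function $\mu(\xi)=h^0(\theta\otimes\eta)+h^0(\theta)\bmod 2$
satisfies
$$\mu(\xi+\xi')=\mu(\xi)+\mu(\xi')+\xi\cdot\xi' ,$$
and its value on a simple closed curve $\gamma$ avoiding the zeros of $\omega$
is one plus the winding number of $\omega(\dot\gamma)$.

Along an oval $\omega$ is real, so $\mu(a_i)=1$. Now consider the circle over an
interval with $\Delta<0$. If $r$ is the real root and ${\rm Im}\,y>0$, then
$\varphi'(y)=2i\,(y-r)\,{\rm Im}\,y$. The argument of $y-r$ stays in $(0,\pi)$.
At an end of the interval it tends to $0$ if $q>0$, and to $\pi$ if $q<0$. The
conjugate half of the circle contributes the same change of argument. So $\mu$
equals 1 on this circle if the signs of $q$ at the ends agree, and $0$
otherwise.

Therefore $\mu(b_i)=0$ for a special oval. For our class $\xi$ we get
$\mu(\xi)\equiv n\pmod 2$, so $e$ is even. By Lemma \ref{dict}, the curve $A$
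has the required scheme on the torus $\R{\bf F}_e$.

\medskip
{\em Passing to a hyperboloid.} Suppose that $e>0$. The curve $A$ does not
contain the negative section, since this section is real and the scheme is
vertical. So $\cO(A)$ is nef and $H^1({\bf F}_e,\cO(A))=0$. The bundle
$\cO(e/2)\oplus\cO(-e/2)$ deforms over $\R$ to the trivial one, so the real
ruled surface ${\bf F}_e$ deforms to a hyperboloid. The bundle $\cO(A)$ extends
to this family, and by the vanishing of $H^1$ so does the equation of $A$. The
nearby curves have the same scheme and a discriminant of the same degree $6n$.
They are M-curves of bidegree $(4,n)$. \qed

\section{Proof of Theorem \ref{hyp}}

By Theorem \ref{class} the problem belongs to NP, a marked M-word being a
certificate. For hardness we use the 3-partition problem. Its data are positive
integers $u_1,\dots,u_{3m}$ with sum $mB$, written in unary, and the question is
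whether they can be split into triples of sum $B$. It is NP-complete
\cite[problem SP15]{GJ}.

Put $G(\kappa)=1\langle2\kappa+1\rangle$ and $K=4B+2$. Take annuli
$U_0,U_1,\dots,U_m$ in this cyclic order. Separate $U_0$ from each of its
neighbours by $K$ parallel vertical circles. Separate $U_j$ from $U_{j+1}$ by
one vertical circle for $1\leq j<m$. Fill the annuli as follows.
\begin{itemize}
\item Each $U_j$ with $j\geq1$ contains four copies of $G(2)$ and $B$ copies of
$G(0)$.
\item $U_0$ contains $G(2+2u_1),\dots,G(2+2u_{3m})$, together with $m-1$ copies
of $G(3)$ and two copies of $G(K+3)$.
\end{itemize}
This scheme has $3n-2$ components, where $n=17m+2mB+2K+3$.

Every empty oval of the scheme lies inside another oval. By rules i)--iii), a
marked word has this scheme exactly when it is obtained as follows. Order the
schemes $G(\kappa)$ inside each annulus. Write $\br\,\oo^\kappa\br$ for
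$G(\kappa)$ and $\br$ for a vertical circle. Mark the empty blocks between these
factors. So we must decide whether some ordering gives an M-word.

Suppose that a 3-partition exists. For its $j$-th triple $(u,u',u'')$ put
$$Y_j=\oo^2\,\br^{2+2u}\,\oo^2\,\br^{2+2u'}\,\oo^2\,\br^{2+2u''}\,\oo^2,$$
and let $X=\br^{K+2}\,Y_1\,\br^3\,Y_2\,\br^3\cdots\br^3\,Y_m\,\br^{K+2}$. The
word $\oo X^*\oo$ consists of the strings $\oo^\kappa$ prescribed for $U_0$,
separated by pairs of bars. So $\oo X\oo X^*$ comes from an ordering, and the
scheme is realizable.

Conversely, suppose that an ordering gives a word $\oo X\oo X^*$. Its maximal
strings of bars are listed below. In each case $v$ is the number of copies of
$G(0)$ involved in the string.
\begin{description}
\item[a)] $4m$ strings of length $2$ inside $U_0$.
\item[b)] Three strings inside each $U_j$, $j\geq1$, of lengths $2+2v\leq2B+2$.
\item[c)] $m-1$ strings at the single vertical circles, of lengths
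$3+2v\leq4B+3$.
\item[d)] Two strings at the groups of $K$ circles, of even lengths $K+2+2v$.
\end{description}
Each of the two displayed letters $\oo$ in $\oo X\oo X^*$ has a bar on one side
and a letter $\oo$ on the other. Hence, once two of the maximal strings of
letters $\oo$ are shortened by one, the lengths of these strings coincide, with
multiplicities, with the lengths in the list.

The two strings $\oo^{K+3}$ can be matched only with d), since $K+2>4B+3$. As
$K+3$ is odd, they are the shortened strings, and $v=0$ in d). The strings c)
have odd length, so they are matched with the strings $\oo^3$, and $v=0$ in c).
Thus in each $U_j$ the three numbers $v$ in b) have sum $B$. Finally, cancel the
$4m$ strings $\oo^2$ against a). We see that the $3m$ numbers $v$ in b) are
$u_1,\dots,u_{3m}$. This is a 3-partition. \qed

\section{Application to curves of bidegree $(4,4)$}

There are two M-words of order 4, namely $\oo^4\br\,\br$ and
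$\oo^2\br\,\oo^2\br$. Marking one block gives the schemes
$$1\langle9\rangle,\qquad 8\sqcup1\langle1\rangle,\qquad
4\sqcup1\langle5\rangle .$$
Marking both blocks gives two vertical circles, with $8$ and $0$, or $4$ and
$4$, empty ovals in the two annuli. These five are all the vertical M-schemes of
bidegree $(4,4)$. For earlier work on this bidegree see \cite[4.9]{DK}.

\section{Absence of a complete system of verifiable restrictions}

Call a system of restrictions {\em verifiable} if a violation of it always has a
proof of polynomial length which can be checked in polynomial time. The Harnack
and Petrovsky inequalities, Rokhlin's formula for a complex scheme and the
congruences of \cite{Mi} are of this kind. So is any polynomially bounded
computation with a covering, a quotient space or a lattice built from the
scheme. A system is {\em complete} if the schemes which violate it are exactly
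the unrealizable ones.

\begin{corollary}
Unless ${\rm NP}={\rm coNP}$, there is no complete verifiable system of
restrictions for any of the following:
\begin{description}
\item[a)] real or complex schemes of plane curves of type I;
\item[b)] complex schemes of curves on an ellipsoid;
\item[c)] real schemes of M-curves of bidegrees $(4,n)$ on a hyperboloid.
\end{description}
\end{corollary}

\begin{proof}
Such a system would place in coNP a problem which is NP-hard by Theorem
\ref{plane}, \ref{ell} or \ref{hyp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. F. Atiyah, Riemann surfaces and spin structures,
Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 47--62.

\bibitem{DIK} A. Degtyarev, I. Itenberg, V. Kharlamov, On deformation types of
real elliptic surfaces, Amer. J. Math. 130 (2008), 1561--1627.

\bibitem{DK} A. Degtyarev, V. Kharlamov, Topological properties of real
algebraic varieties: du c\^ot\'e de chez Rokhlin, Russian Math. Surveys 55:4
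(2000), 735--814.

\bibitem{DS} A. Degtyarev, N. Salepci, Products of pairs of Dehn twists and
maximal real Lefschetz fibrations, Nagoya Math. J. 210 (2013), 83--132;
arXiv:1110.4093.

\bibitem{F} T. Fiedler, Pencils of lines and the topology of real algebraic
curves, Math. USSR Izv. 21 (1983), 161--170.

\bibitem{GJ} M. R. Garey, D. S. Johnson, Computers and Intractability,
Freeman, 1979.

\bibitem{J} D. Johnson, Spin structures and quadratic forms on surfaces,
J. London Math. Soc. (2) 22 (1980), 365--373.

\bibitem{Man} M. Manzaroli, Real algebraic curves of bidegree (5,5) on the
quadric ellipsoid, arXiv:1809.03946.

\bibitem{Mar} A. Marin, Quelques remarques sur les courbes alg\'ebriques planes
r\'eelles, Publ. Math. Univ. Paris VII 9 (1980), 51--68.

\bibitem{Mi} G. Mikhalkin, Congruences for real algebraic curves on an
ellipsoid, arXiv preprint, February 1992.

\bibitem{Mu} D. Mumford, Theta characteristics of an algebraic curve,
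Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.

\bibitem{O} S. Yu. Orevkov, Link theory and oval arrangements of real algebraic
curves, Topology 38 (1999), 779--810.

\bibitem{O1} S. Yu. Orevkov, Algebraically unrealizable complex orientations of
plane real pseudoholomorphic curves, arXiv:2010.09130.

\bibitem{Re} S. Recillas, Jacobians of curves with $g^1_4$'s are the Prym's of
trigonal curves, Bol. Soc. Mat. Mexicana (2) 19 (1974), 9--13.

\bibitem{R} V. A. Rokhlin, Complex topological characteristics of real algebraic
curves, Russian Math. Surveys 33:5 (1978), 85--98.

\bibitem{V} O. Ya. Viro, Progress in the topology of real algebraic varieties
over the last six years, Russian Math. Surveys 41:3 (1986), 55--82.

\end{thebibliography}

\end{document}
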